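\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title{Products of algebraic numbers of coprime degrees}
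\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012, Drungilas, Dubickas and Smyth conjectured that the triplets of degrees of three algebraic numbers with product $1$ are closed under coordinatewise multiplication. They made the same conjecture for sums and for composita. In this paper, we determine all possible degrees of a product of two algebraic numbers of given coprime degrees, and deduce that the conjecture for products is false. Furthermore, we show that the conjectures for sums and composita follow from a doubling property of Galois groups over $\Q$, and that each of them implies a weak form of this property.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree} of an algebraic number or a number field means its degree over $\Q$.
A triplet $(a,b,c)$ of positive integers is called \emph{product-feasible} if there are algebraic numbers $\alpha$, $\beta$ and $\gamma$ of respective degrees $a$, $b$ and $c$ with $\alpha\beta\gamma=1$, and \emph{sum-feasible} if there are such numbers with $\alpha+\beta+\gamma=0$.
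It is called \emph{compositum-feasible} if there are number fields of degrees $a$ and $b$ whose compositum has degree $c$.
The \emph{product} of two triplets $(a,b,c)$ and $(a',b',c')$ is $(aa',bb',cc')$.

A classical theorem of Isaacs~\cite{Isaacs1970} states that if $\alpha$ and $\beta$ have coprime degrees $a$ and $b$, then $\alpha+\beta$ has degree $ab$.
Products behave differently: a primitive cube root of unity multiplied by $\sqrt[3]{2}$ has degree $3$, so that $(2,3,3)$ is product-feasible.
The systematic study of feasible triplets was begun by Drungilas, Dubickas and Smyth~\cite{DDS2012}, who proposed the following.

\begin{conjecture}\label{Conj}
The product of two product-feasible triplets is product-feasible.
The same holds for sum-feasible triplets, and for compositum-feasible triplets.
\end{conjecture}

Much of the subsequent work concerns triplets with small entries; see~\cite{DDL2013,DM2019} for sums and composita, \cite{DuM2024,Maciulevicius2023} for products, and the thesis~\cite{Maciulevicius2024}.
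Drungilas and Dubickas~\cite{DD2016} proved that every sum-feasible triplet is product-feasible.
They also established Conjecture~\ref{Conj} for composita, assuming a positive answer to the inverse Galois problem.
Towards a multiplicative analogue of Isaacs' theorem, Virbalas~\cite{Virbalas2023} determined the possible degrees of $\alpha\beta$ when the degrees of $\alpha$ and $\beta$ are coprime and one of them is prime.

In this paper, we obtain this analogue for all coprime degrees, which decides Conjecture~\ref{Conj} for products.
At least one of two coprime integers is odd, so the parity assumption below loses no generality.
As usual, $\varphi$ denotes Euler's function.

\begin{theorem}\label{ThmMain}
Let $a$ and $b$ be coprime positive integers with $b$ odd.
Then $(a,b,c)$ is product-feasible if and only if there are positive integers $m$ and $t$ such that
\[
m\mid b,\qquad \varphi(m)\mid a,\qquad t\mid\varphi(m)\qquad\text{and}\qquad c=ab/t.
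\]
In particular, $(2,3,3)$ is product-feasible but its square $(4,9,9)$ is not, and so Conjecture~$\ref{Conj}$ is false for products.
\end{theorem}

In fact, every product-feasible triplet with $\gcd(a,b)=1$ and $c\neq ab$ has a power that is not product-feasible (Corollary~\ref{CorPowers}).
We do not decide Conjecture~\ref{Conj} unconditionally for sums or composita.
Our second result places these two cases between two statements of inverse Galois theory.
We call a finite group \emph{realizable} if it is the Galois group of an extension of $\Q$.

\begin{theorem}\label{ThmGalois}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item\label{ThmGaloisA} Suppose that $G\times G$ is realizable whenever $G$ is. Then Conjecture~$\ref{Conj}$ holds for sums and for composita, and the product of a product-feasible triplet with a sum-feasible triplet is product-feasible.
\item\label{ThmGaloisB} Suppose that Conjecture~$\ref{Conj}$ holds for sums or for composita. Let $T=\PSL_d(q)$, where $d\geq3$, $q\geq4$ and $(q^d-1)/(q-1)$ is prime. If some group $G$ with $T\leq G\leq\PGammaL_d(q)$ is realizable, then so is some group with socle $T\times T$.
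\end{enumerate}
\end{theorem}

Part~\eqref{ThmGaloisA} is a modest extension of the linear disjointness arguments in~\cite{DD2016,DDS2012}, and for composita it is essentially the result of~\cite{DD2016} mentioned above.
Part~\eqref{ThmGaloisB} is a partial converse.

Both theorems are proved by studying how the stabilizer of one algebraic number acts on the conjugates of another.
In Section~\ref{SecProducts}, this action is transitive, so the two stabilizers factorize the absolute Galois group.
We show in Proposition~\ref{PropRoot} that any loss of degree is then caused by a single root of unity, and deduce Theorem~\ref{ThmMain}.
In Section~\ref{SecSums}, we prove Theorem~\ref{ThmGalois}.
The main step there is Proposition~\ref{PropSocle}, a result on permutation groups of prime-square degree.

\section{Preliminaries}\label{SecPrelim}

Throughout, $\calG=\Gal(\overline{\Q}/\Q)$, the stabilizer in $\calG$ of an algebraic number $\alpha$ is $\calG_\alpha$, and $\mu$ is the group of all roots of unity.
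For a positive integer $n$, let $\mu(n)$ be the group of roots of unity whose order divides some power of $n$.
Each $\omega\in\mu$ is the product of an element of $\mu(n)$ and an element of order coprime to $n$, and both factors are powers of $\omega$.

The socle of a finite group $X$ is denoted by $\Soc(X)$, and the last term of its derived series by $X^{(\infty)}$.
If $X$ acts on a set $\Sigma$, then $X^\Sigma$ is the induced permutation group.
We often use the fact that $|N:Y\cap N|$ divides $|X:Y|$ whenever $Y\leq X$ and $N\trianglelefteq X$.

\subsection{A family of products}
\ \vspace{1mm}

The following construction supplies all the triplets in Theorem~\ref{ThmMain}.
For prime $b$, these triplets were obtained in~\cite{Virbalas2023}.

\begin{example}\label{Example}
Let $a$, $b$, $m$ and $t$ be positive integers such that $\gcd(a,b)=1$, $m\mid b$, $\varphi(m)\mid a$ and $t\mid\varphi(m)$.
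Let $\zeta$ be a root of unity of order $m$.
Since $\Q(\zeta)/\Q$ is abelian of degree $\varphi(m)$, it has a subfield $F$ with $[\Q(\zeta):F]=t$.
Take a prime $r$ not dividing $m$ and a root $\theta$ of $x^{a/\varphi(m)}-r$, and let $K=F(\theta)$.
Choose a nonzero $\kappa\in K$ with $\Q(\kappa^b)=K$, and set $\alpha=\kappa\zeta$ and $\beta=\sqrt[b]{2}$.
\end{example}

\begin{lemma}\label{LemExample}
In Example~$\ref{Example}$, the element $\kappa$ exists, and the degrees of $\alpha$, $\beta$ and $\alpha\beta$ are $a$, $b$ and $ab/t$ respectively.
\end{lemma}

\begin{proof}
Write $K=\Q(\lambda)$.
For distinct conjugates $\lambda'$ and $\lambda''$ of $\lambda$, the polynomial $(x+\lambda')^b-(x+\lambda'')^b$ is nonzero.
Hence $\kappa=\lambda+j$ has the required properties for all but finitely many integers $j$.

As $r$ is unramified in $\Q(\zeta)$, Eisenstein's criterion shows that $x^{a/\varphi(m)}-r$ is irreducible over $\Q(\zeta)$.
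Thus $[K(\zeta):\Q]=a$ and $[K:\Q]=a/t$.
Since $\alpha^b=\kappa^b$, the field $\Q(\alpha)$ contains $K$, and so $\Q(\alpha)=K(\zeta)$.
Similarly, $(\alpha\beta)^b=2\kappa^b$ gives $\Q(\alpha\beta)=K(\zeta\beta)$.
Both $\beta$ and $\zeta\beta$ are roots of $x^b-2$, and hence have degree $b$.
As $b$ is coprime to $[K:\Q]$, the field $K(\zeta\beta)$ has degree $ab/t$.
\end{proof}

\subsection{Technical lemmas}
\ \vspace{1mm}

The first lemma is the analogue of Isaacs' theorem in the multiplicative group modulo torsion.
As in~\cite{Isaacs1970}, we consider the module generated by the conjugates.

\begin{lemma}\label{LemTorsion}
Let $\alpha$ and $\beta$ be nonzero algebraic numbers of coprime degrees, and let $\sigma\in\calG_{\alpha\beta}$.
Then $\sigma(\alpha)/\alpha=\beta/\sigma(\beta)$ is a root of unity.
\end{lemma}

\begin{proof}
The subgroups $\calG_\alpha$ and $\calG_\beta$ have coprime indices, whence $\calG=\calG_\alpha\calG_\beta$.
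Equivalently, $\calG$ is transitive on the pairs consisting of a conjugate of $\alpha$ and a conjugate of $\beta$.

Let $W$ be the multiplicative group generated by all these conjugates, let $V=\Q\otimes_\Z W$, written additively, and let $x$ and $y$ be the images of $\alpha$ and $\beta$ in $V$.
Since $\calG$ acts on the finite-dimensional space $V$ through a finite quotient, it preserves a positive definite symmetric bilinear form $\langle\,,\rangle$.
By the transitivity above, $\langle\rho x,\tau y\rangle=\langle x,y\rangle$ for all $\rho,\tau\in\calG$.
As $\sigma x-x=y-\sigma y$, it follows that
\[
\langle\sigma x-x,\sigma x-x\rangle=\langle\sigma x-x,y-\sigma y\rangle=0.
\]
Therefore $\sigma x=x$, which means that $\sigma(\alpha)/\alpha$ has finite order.
\end{proof}

The next lemma controls the roots of unity that occur as quotients of conjugates.

\begin{lemma}\label{LemOrder}
Let $\alpha$ be a nonzero algebraic number of degree $a$.
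Then there exists $\xi\in\mu\cap\Q(\alpha)$ such that $\alpha_0=\alpha/\xi$ has the following property: if $\sigma\in\calG$ and $\sigma(\alpha)/\alpha\in\mu$, then $\sigma(\alpha_0)/\alpha_0\in\mu(a)$.
If $a$ is odd, then one may take $\xi=1$.
\end{lemma}

\begin{proof}
Let $A$ be the stabilizer in $\calG$ of the coset $\alpha\mu$.
Then $A$ contains $\calG_\alpha$, and $n=|A:\calG_\alpha|$ divides $a$.
Let $\nu$ be the product of the $n$ elements of the $A$-orbit of $\alpha$.
Since $A$ fixes $\nu$, we have $\nu\in\Q(\alpha)$, and so $\omega=\alpha^n/\nu$ lies in $\mu\cap\Q(\alpha)$.

Write $\omega=\omega_1\omega_2$, where $\omega_1\in\mu(a)$ and $\omega_2$ has order coprime to $a$.
As $n$ divides $a$, some power $\xi$ of $\omega_2$ satisfies $\xi^n=\omega_2$.
Then $\xi\in\Q(\alpha)$ and $\alpha_0^n=\nu\omega_1$.
For $\sigma\in A$, we obtain
\[
\big(\sigma(\alpha_0)/\alpha_0\big)^n=\sigma(\omega_1)/\omega_1\in\mu(a),
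\]
and hence $\sigma(\alpha_0)/\alpha_0\in\mu(a)$.

A field of odd degree has a real embedding.
Thus, if $a$ is odd, then $\xi=\pm1$ and $\sigma(\alpha_0)/\alpha_0=\sigma(\alpha)/\alpha$.
\end{proof}

The rest of this subsection is needed only for Theorem~\ref{ThmGalois}\eqref{ThmGaloisB}.
We use the following case of a theorem of Guralnick, which depends on the classification of finite simple groups.

\begin{theorem}[{\cite[Theorem~1]{Guralnick1983}}]\label{ThmGuralnick}
Let $H$ be a subgroup of prime power index $n>27$ in a nonabelian finite simple group $S$.
Then either $S=A_n$ and $H\cong A_{n-1}$, or $S=\PSL_e(u)$ with $n=(u^e-1)/(u-1)$ and $H$ is the stabilizer of a projective point or a hyperplane.
\end{theorem}

\begin{lemma}\label{LemOrbits}
Let $p>27$ be a prime, let $S$ be a nonabelian simple transitive group whose degree $n$ is a power of $p$, and let $H$ be a proper subgroup of $p$-power index in $S$.
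Then $H$ is maximal in $S$ and has exactly two orbits.
Moreover, the length $h$ of the longer orbit satisfies one of the following:
\begin{enumerate}[{\rm(a)}]
\item $h=n-1$;
\item $S=\PSL_e(u)$ and $h=u^{e-1}$, where $u=(n-1)/(n-h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{ThmGuralnick} both to $H$ and to a point stabilizer $H_0$.
The groups $S$ listed there are pairwise nonisomorphic, since the exceptional isomorphisms between alternating and linear groups involve only natural degrees at most $15$.
Thus $H$ is maximal of index $n$, and $S$ is $2$-transitive.
If $H$ is conjugate to $H_0$, then~(a) holds.
Otherwise, $S=\PSL_e(u)$, one of $H$ and $H_0$ stabilizes a projective point, and the other stabilizes a hyperplane.
In this case, $H$ has two orbits, of lengths $u^{e-1}$ and $(u^{e-1}-1)/(u-1)=(n-1)/u$, which gives~(b).
\end{proof}

\subsection{Strategy to prove Theorems~\ref{ThmMain} and~\ref{ThmGalois}}
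\ \vspace{1mm}

Let $\alpha$ and $\beta$ have coprime degrees $a$ and $b$, with $b$ odd.
By Lemma~\ref{LemTorsion}, an automorphism fixing $\alpha\beta$ multiplies $\alpha$ and $\beta$ by mutually inverse roots of unity.
By Lemma~\ref{LemOrder}, these lie in $\mu(b)$, whereas $\alpha_0$ can only be multiplied by elements of $\mu(a)$.
In Section~\ref{SecProducts}, we compare the two and find that $\Q(\alpha,\beta)$ is a cyclotomic extension of $\Q(\alpha\beta)$.

Counterexamples arise because a cyclotomic field cannot be replaced by a linearly disjoint copy of itself.
For sums and composita, only the Galois group matters, and so the hypothesis of Theorem~\ref{ThmGalois}\eqref{ThmGaloisA} provides the copy that is needed.
For Theorem~\ref{ThmGalois}\eqref{ThmGaloisB}, we take the triplet given by a point and a nonincident hyperplane of a projective space.
In Section~\ref{SecSums}, we show that the square of this triplet determines the socle of the relevant Galois group, treating imprimitive and primitive groups in turn.

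\section{Products}\label{SecProducts}

We first describe the field generated by a product of two numbers of coprime degrees.

\begin{proposition}\label{PropRoot}
Let $\alpha$ and $\beta$ be nonzero algebraic numbers of coprime degrees $a$ and $b$, with $b$ odd.
Then $\Q(\alpha)$ contains a root of unity $\zeta$ of order dividing $b$ such that
\[
\Q(\alpha\beta)=\Q(\alpha/\zeta,\,\zeta\beta).
\]
\end{proposition}

\begin{proof}
Write $\alpha=\alpha_0\xi$ as in Lemma~\ref{LemOrder}, and write $\xi=\eta\zeta$, where $\zeta\in\mu(b)$ and $\eta$ has order coprime to $b$.
Since $\zeta$ is a power of $\xi$, it lies in $\Q(\alpha)$.

Let $\sigma\in\calG_{\alpha\beta}$.
By Lemma~\ref{LemTorsion}, both $\sigma(\alpha)/\alpha$ and $\sigma(\beta)/\beta$ are roots of unity.
Hence Lemma~\ref{LemOrder} gives $\sigma(\alpha_0)/\alpha_0\in\mu(a)$ and, as $b$ is odd, $\sigma(\beta)/\beta\in\mu(b)$.
Since $\sigma$ fixes $\alpha\beta=\alpha_0\eta\zeta\beta$, we have
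\[
\frac{\sigma(\alpha_0)}{\alpha_0}\cdot\frac{\sigma(\eta)}{\eta}
=\frac{\zeta}{\sigma(\zeta)}\cdot\frac{\beta}{\sigma(\beta)}.
\]
The left-hand side is a root of unity of order coprime to $b$, and the right-hand side lies in $\mu(b)$.
Therefore both sides equal $1$, that is, $\sigma$ fixes $\alpha/\zeta$ and $\zeta\beta$.
These two numbers thus lie in $\Q(\alpha\beta)$, and they generate it because their product is $\alpha\beta$.

Finally, let $m$ be the order of $\zeta$.
Every prime divisor of $m$ divides $b$, and $\varphi(m)$ divides $a$ as $\zeta\in\Q(\alpha)$.
If $r^2$ divided $m$ for some prime $r$, then $r$ would divide both $a$ and $b$.
Hence $m$ is square-free, and so $m$ divides $b$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
A nonzero algebraic number has the same degree as its inverse.
Thus the stated conditions are sufficient by Lemma~\ref{LemExample}.

Conversely, let $\alpha$, $\beta$ and $\alpha\beta$ be nonzero of degrees $a$, $b$ and $c$.
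Take $\zeta$ as in Proposition~\ref{PropRoot}, and let $m$ be its order.
Then $m\mid b$, $\varphi(m)\mid a$ and $\Q(\alpha,\beta)=\Q(\alpha\beta,\zeta)$.
Since $a$ and $b$ are coprime, this field has degree $ab$.
Hence $t=ab/c$ is the order of $\Gal(\Q(\alpha\beta,\zeta)/\Q(\alpha\beta))$.
This group embeds in $(\Z/m\Z)^\times$, and so $t\mid\varphi(m)$.

Taking $m=3$ and $t=2$ yields $(2,3,3)$.
The triplet $(4,9,9)$ would require $t=4$, but none of $\varphi(1)$, $\varphi(3)$ and $\varphi(9)$ is divisible by $4$.
\end{proof}

We obtain infinitely many counterexamples to Conjecture~\ref{Conj} as follows.

\begin{corollary}\label{CorPowers}
If $\gcd(a,b)=1$ and $c\neq ab$, then $(a^n,b^n,c^n)$ is product-feasible for only finitely many positive integers $n$.
For an odd prime $p$, the triplet $((p-1)^n,p^n,p^n)$ is product-feasible if and only if $n=1$.
\end{corollary}

\begin{proof}
We may assume that $b$ is odd.
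Suppose that $(a^n,b^n,c^n)$ is product-feasible.
By Theorem~\ref{ThmMain}, $(ab/c)^n$ is an integer dividing $\varphi(m)$ for some $m$ with $m\mid b^n$ and $\varphi(m)\mid a^n$.
Since $\gcd(m,\varphi(m))=1$, the integer $m$ is square-free and hence divides $b$.
Thus $1<(ab/c)^n\leq b$, which bounds $n$.

For $(a,b,c)=(p-1,p,p)$, the same argument shows that $(p-1)^n$ divides $p-1$, whence $n=1$.
Conversely, $m=p$ and $t=p-1$ give $(p-1,p,p)$.
\end{proof}

\section{Sums and composita}\label{SecSums}

We begin with the first part of Theorem~\ref{ThmGalois}.

\begin{proof}[Proof of Theorem~$\ref{ThmGalois}$\eqref{ThmGaloisA}]
Let the triplets $(a,b,c)$ and $(a',b',c')$ be realized inside finite Galois extensions $N$ and $N'$ of $\Q$, and let $G=\Gal(N'/\Q)$.
By hypothesis, $G^n$ is realizable for arbitrarily large $n$.
Hence there are arbitrarily many extensions of $\Q$ with Galois group $G$ whose pairwise intersections are $\Q$ (we may assume $G\neq1$).
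As $N$ has only finitely many subfields, one of these extensions, say $E$, satisfies $N\cap E=\Q$.
Then $\Gal(NE/\Q)=\Gal(N/\Q)\times G$.

\smallskip
\noindent\textbf{Case~1:}
Both triplets are compositum-feasible.
Let $K,L\subseteq N$ realize the first triplet.
By the Galois correspondence, the second is realized by some subfields $K'$ and $L'$ of $E$.
Then $KK'$, $LL'$ and their compositum have degrees $aa'$, $bb'$ and $cc'$.

\smallskip
\noindent\textbf{Case~2:}
Both triplets are sum-feasible.
Let $\alpha,\beta,\gamma\in N$ realize the first triplet.
By the normal basis theorem, $N'\cong\Q[G]\cong E$ as $\Q[G]$-modules.
Hence the second triplet is realized by some $\alpha',\beta',\gamma'\in E$.
If $(\sigma,\tau)\in\Gal(NE/\Q)$ fixes $\alpha+\alpha'$, then $\sigma(\alpha)-\alpha=\alpha'-\tau(\alpha')$ is a rational number of trace $0$, and so is $0$.
Thus $\alpha+\alpha'$ has degree $aa'$.
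Likewise, $\beta+\beta'$ and $\gamma+\gamma'$ have degrees $bb'$ and $cc'$.

\smallskip
\noindent\textbf{Case~3:}
The first triplet is product-feasible, realized by $\alpha,\beta,\gamma\in N$, and the second is sum-feasible.
Using the normal basis theorem and clearing denominators, we find $x,y,z\in\Z[G]$ with sum $0$ whose $G$-orbits have lengths $a'$, $b'$ and $c'$.
Take a rational prime that splits completely in $E$, and an algebraic integer of $E$ lying in exactly one prime ideal above it.
The conjugates of this integer are multiplicatively independent, and so generate a subgroup $W$ of $E^\times$ isomorphic to $\Z[G]$ as a $G$-module.
Let $\alpha',\beta',\gamma'\in W$ correspond to $x$, $y$ and $z$.

If $(\sigma,\tau)$ fixes $\alpha\alpha'$, then $\sigma(\alpha)/\alpha=\alpha'/\tau(\alpha')$ is a rational number of norm $1$, and so is $\pm1$.
As it lies in the torsion-free group $W$, it equals $1$.
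Thus $\alpha\alpha'$ has degree $aa'$, and likewise $\beta\beta'$ and $\gamma\gamma'$ have degrees $bb'$ and $cc'$.
\end{proof}

For the second part, we work under the following hypothesis.

\begin{hypothesis}\label{Hyp}
Let $q\geq4$ be a power of a prime $\ell$, let $d\geq3$, and suppose that $p=(q^d-1)/(q-1)$ is prime.
Let $T=\PSL_d(q)$ and $k=q^{d-1}$.
\end{hypothesis}

Under Hypothesis~\ref{Hyp}, we have $p\geq31$ and
\begin{equation}\label{EqArith}
3p/4<k<p-1,\qquad p-1=q(p-k),\qquad p-k\equiv1\pmod q.
\end{equation}
In particular, $k^2>p^2/2$, and $k$ is the largest power of $\ell$ not exceeding $p$.
Consequently, for positive integers $h_1$ and $h_2$,
\begin{equation}\label{EqSquare}
h_1h_2=k^2\ \text{ and }\ h_1,h_2\leq p\quad\Longrightarrow\quad h_1=h_2=k.
\end{equation}

\begin{proposition}\label{PropSocle}
Under Hypothesis~$\ref{Hyp}$, let $X$ be a transitive permutation group on a set $\Omega$ of size $p^2$.
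Suppose that a subgroup $Y$ of index dividing $p^2$ in $X$ has an orbit $\Delta$ of length $k^2$.
Then $\Soc(X)\cong T\times T$.
\end{proposition}

Before proving this proposition, we show that it gives what we need.

\begin{proof}[Proof of Theorem~$\ref{ThmGalois}$\eqref{ThmGaloisB}]
The stabilizers in $G$ of a projective point and of a hyperplane not containing it both have index $p$, and their intersection has index $pk$.
As $G$ is realizable, $(p,p,pk)$ is compositum-feasible.
It is also sum-feasible, because a compositum $\Q(\alpha,\beta)$ is generated by $\alpha+j\beta$ for some nonzero integer $j$.
By hypothesis, $(p^2,p^2,p^2k^2)$ is therefore sum-feasible or compositum-feasible.

In either case, there are numbers $\alpha$ and $\beta$ of degree $p^2$ such that $p^2k^2$ divides $[\Q(\alpha,\beta):\Q]$.
This degree is at most $p^4<2p^2k^2$, and so equals $p^2k^2$.
Let $X$ and $Y$ be the groups induced by $\calG$ and $\calG_\alpha$ on the conjugates of $\beta$.
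Then $X$ is realizable, $|X:Y|$ divides $p^2$, and the $Y$-orbit of $\beta$ has length $k^2$.
Hence $\Soc(X)\cong T\times T$ by Proposition~\ref{PropSocle}.
\end{proof}

Proposition~\ref{PropSocle} is the combination of Lemmas~\ref{LemImprim} and~\ref{LemPrim} below.

\subsection{Groups of prime degree}
\ \vspace{1mm}

By a theorem of Burnside (see~\cite{DM1996}), a transitive group of prime degree $p$ is either almost simple or permutation isomorphic to a subgroup of $\AGL_1(p)$.

\begin{lemma}\label{LemPrime}
Under Hypothesis~$\ref{Hyp}$, let $P$ be a transitive group of degree $p$, and let $Q$ be a subgroup with an orbit of length $k$.
Then $P$ is almost simple.
If, in addition, $Q\cap\Soc(P)$ has $p$-power index in $\Soc(P)$, then $\Soc(P)\cong T$.
\end{lemma}

\begin{proof}
The length of an orbit of a subgroup of $\AGL_1(p)$ is either $p$ or a divisor of $p-1$.
By~\eqref{EqArith}, $k$ is neither, and so $P$ is almost simple.

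Suppose that $H=Q\cap\Soc(P)$ has $p$-power index in $\Soc(P)$.
As $H$ is intransitive, it is a proper subgroup of $\Soc(P)$, and Lemma~\ref{LemOrbits} shows that it has two orbits.
The given orbit of $Q$ must be the longer one.
Since $k\neq p-1$, it follows that $\Soc(P)=\PSL_e(u)$ with $u=(p-1)/(p-k)=q$ and $u^{e-1}=k$.
Hence $e=d$.
\end{proof}

\subsection{Imprimitive groups}
\ \vspace{1mm}

Here one copy of $T$ comes from the action on the blocks, and the other from its kernel.

\begin{lemma}\label{LemImprim}
Proposition~$\ref{PropSocle}$ holds if $X$ is imprimitive.
\end{lemma}

\begin{proof}
Let $\calB$ be an $X$-invariant partition of $\Omega$ into $p$ blocks of size $p$, and let $M$ be the kernel of $X$ on $\calB$.
The nonempty intersections of $\Delta$ with the blocks all have the same size.
By~\eqref{EqSquare}, $\Delta$ meets exactly $k$ blocks, each in $k$ points.
Applying Lemma~\ref{LemPrime} to $X^\calB$ and $Y^\calB$, we see that $X/M$ is almost simple with socle $T$.
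Moreover, $M\neq1$, since $p^2$ divides $|X|$ but not $p!$.

For $\Sigma\in\calB$, let $X_\Sigma$ and $Y_\Sigma$ be the setwise stabilizers of $\Sigma$, and let $S_\Sigma=\Soc(X_\Sigma^\Sigma)$.
Suppose that $\Sigma$ meets $\Delta$.
Then $\Delta\cap\Sigma$ is an orbit of $Y_\Sigma$, and so $X_\Sigma^\Sigma$ is almost simple by Lemma~\ref{LemPrime}.
Its normal subgroup $M^\Sigma$ is nontrivial, as $X$ is transitive on $\calB$, and hence contains $S_\Sigma$.
Since $Y\cap M$ has $p$-power index in $M$, the subgroup $Y_\Sigma^\Sigma\cap S_\Sigma$ has $p$-power index in $S_\Sigma$.
Thus $S_\Sigma\cong T$ by Lemma~\ref{LemPrime}.
By transitivity, $M^\Sigma$ is almost simple with socle $S_\Sigma\cong T$ for every $\Sigma\in\calB$.

Since $\Out(T)$ is solvable, $S=M^{(\infty)}$ is a subdirect subgroup of $\prod_{\Sigma\in\calB}S_\Sigma$.
By Scott's Lemma~\cite[Theorem~4.16]{PS2018}, $S$ is a direct product of full diagonal subgroups whose supports partition $\calB$.
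This partition is $X$-invariant and $|\calB|$ is prime.
Therefore, either $S\cong T$ or $S=\prod_{\Sigma\in\calB}S_\Sigma$.

Suppose that the latter holds.
A nontrivial $p$-subgroup of $\Sym(\Sigma)$ is transitive, so a Sylow $p$-subgroup of $Y\cap S$ acts trivially on each of the $k$ blocks meeting $\Delta$.
Its order is thus at most $p^{p-k}$, while $p^p$ divides $|S|$.
Hence $p^k$ divides $|S:Y\cap S|$, which is impossible as this index divides $p^2$.

Consequently, $S\cong T$.
Let $C=\Cen_X(S)$.
On each block $\Sigma$, the group $C\cap M$ centralizes the socle of the almost simple group $M^\Sigma$, and so $C\cap M=1$.
Now $|T|$ divides $p!$, and $|\Out(T)|=2\gcd(d,q-1)\log_\ell q$ is coprime to $p$.
Thus $p^2$ does not divide $|\Aut(T)|$, and as $X/C$ embeds in $\Aut(T)$, we have $C\neq1$.
It follows that $C$ is isomorphic to a nontrivial normal subgroup of $X/M$, and so is almost simple with socle $T$.
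Hence $S\times\Soc(C)\cong T\times T$ is a normal subgroup of $X$ with trivial centralizer, and is therefore the socle of $X$.
\end{proof}

\subsection{Primitive groups}
\ \vspace{1mm}

The order of a nonabelian simple group is not a prime power.
Hence, by the O'Nan--Scott theorem~\cite{LPS1988}, a primitive group of degree $p^2$ is affine, almost simple, or of product action type with two factors.

\begin{lemma}\label{LemPrim}
Proposition~$\ref{PropSocle}$ holds if $X$ is primitive.
\end{lemma}

\begin{proof}
Let $S=\Soc(X)$ and $H=Y\cap S$, so that $|S:H|$ divides $p^2$.

\smallskip
\noindent\textbf{Case~1:}
$X$ is affine.
Then $H$ is a $p$-group acting semiregularly on $\Delta$, and so $H=1$.
Thus $Y$ embeds in $\GL_2(p)$, and $k^2$ divides $p(p-1)^2(p+1)$.
By~\eqref{EqArith}, the $\ell$-part of $p-1$ is $q$.
Since $p+1\equiv2\pmod q$ and $q\geq4$, the $\ell$-part of $p+1$ is at most $2$.
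Hence $q^4\leq k^2\leq2q^2$, a contradiction.

\smallskip
\noindent\textbf{Case~2:}
$X$ is almost simple.
As $H$ is intransitive, it is a proper subgroup of $S$.
By Lemma~\ref{LemOrbits}, $H$ has two orbits, and $\Delta$ is the longer one.
Since $k^2\neq p^2-1$, we have $S=\PSL_e(u)$ with $u^{e-1}=k^2$ and
\[
u=\frac{p^2-1}{p^2-k^2}=q\cdot\frac{p+1}{p+k}.
\]
Then $u$ is a power of $\ell$ lying strictly between $q/2$ and $q$, again a contradiction.

\smallskip
\noindent\textbf{Case~3:}
$X$ is of product action type.
Then $\Omega=\Lambda\times\Lambda$ with $|\Lambda|=p$, and $S=S_1\times S_2$, where $S_1$ and $S_2$ are isomorphic nonabelian simple groups acting transitively on the respective coordinates.
For $i\in\{1,2\}$, let $H_i=H\cap S_i$, which has $p$-power index in $S_i$.
Every orbit of $S_i$ on $\Omega$ has length $p$, which does not divide $|\Delta|$, and so $H_i\neq S_i$.
By Lemma~\ref{LemOrbits}, $H_i$ is maximal in $S_i$ and has two orbits on $\Lambda$, of lengths $h_i>p/2$ and $p-h_i$.

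Since $H$ normalizes $H_i$, and $H_i$ is self-normalizing in $S_i$, we have $H=H_1\times H_2$.
Thus $H$ has four orbits on $\Omega$, of lengths
\[
h_1h_2,\qquad h_1(p-h_2),\qquad(p-h_1)h_2,\qquad(p-h_1)(p-h_2).
\]
The first length is strictly the largest.
The last is strictly the smallest, and is less than $p^2/4$.
The sum of the middle two is
\[
\frac{p^2-(2h_1-p)(2h_2-p)}{2}<\frac{p^2}{2}.
\]
As $H\trianglelefteq Y$, the set $\Delta$ is a union of $H$-orbits of equal length.
Since $|\Delta|>p^2/2$, this forces $k^2=h_1h_2$, and so $h_1=h_2=k$ by~\eqref{EqSquare}.
Lemma~\ref{LemPrime} now gives $S_1\cong S_2\cong T$, as required.
\end{proof}

\end{document}
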